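\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z(\mathcal C)}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\numberwithin{equation}{section}

\title[Pivotal Grothendieck rings of rank four, by hand]
{A computer-free classification of the Grothendieck rings of pivotal
fusion categories of rank four}
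\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dong, Palcoux and Plessis showed by a computer-assisted argument that
exactly fifteen fusion rings of rank four have a pivotal
categorification over $\C$, and that all fifteen have a unitary one.
We prove this by hand. Schopieray's conductor inequality, one
Frobenius--Schur indicator estimate, and the integrality of fusion
coefficients determine the formal codegrees, which in turn lead to the
ring. No census of fusion rings and no earlier low-rank classification
is used.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Few fusion rings are Grothendieck rings of fusion categories, and many
of the known obstructions are arithmetic. Character values are
cyclotomic integers, and formal codegrees obey strong divisibility
conditions \cite{ENO,OstrikCodegrees}. When the rank, that is, the
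number of simple objects, is small, one may hope that such conditions
leave a short list. In rank four, Dong, Palcoux and Plessis obtained the
list under the sole assumption of a pivotal structure. The purpose of
this paper is to give a simpler proof of their theorem. Our conventions
are those of \cite{EGNO}.

\begin{theorem}[{\cite[Theorem~1.1]{DPP}}]\label{thm:main}
A fusion ring of rank four is the Grothendieck ring of a pivotal fusion
category over $\C$ if and only if it is isomorphic to one of the fifteen
rings of Table~\ref{tab:models}. All fifteen are Grothendieck rings of
unitary fusion categories.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Unitary model & $\FPdim$ & Construction & Obtained in\\
\midrule
$\mathrm{Vec}_{C_2\times C_2}$ & $4$ & classical & \S\ref{sec:rational}\\
$\mathrm{Vec}_{C_4}$ & $4$ & classical & \S\ref{sec:rational}\\
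Tambara--Yamagami for $C_3$ & $6$ & \cite{TY} & \S\ref{sec:rational}\\
$\Rep(D_5)$ & $10$ & classical & \S\ref{sec:rational}\\
$\Rep(A_4)$ & $12$ & classical & \S\ref{sec:rational}\\
\midrule
$\Fib\boxtimes\mathrm{Vec}_{C_2}$ & $5+\sqrt5$ & \cite{Wenzl} & \S\ref{sec:quadratic}\\
$\Fib\boxtimes\Fib$ & $(15+5\sqrt5)/2$ & \cite{Wenzl} & \S\ref{sec:quadratic}\\
Near-group $(C_3,3)$ & $(21+3\sqrt{21})/2$ & \cite{IzumiNear} & \S\ref{sec:quadratic}, type I\\
Near-group $(C_3,6)$ & $24+12\sqrt3$ & \cite{IzumiNear} & \S\ref{sec:quadratic}, type I\\
Haagerup category $\mathcal H_1$ & $(39+9\sqrt{13})/2$ & \cite{AH,GS} & \S\ref{sec:quadratic}, type II\\
$\mathrm{PSU}(2)_6$ & $8+4\sqrt2$ & \cite{Wenzl} & \S\ref{sec:quadratic}, type III\\
Principal even part of $2D2$ & $20+8\sqrt5$ & \cite{MP} & \S\ref{sec:quadratic}, type III\\
Principal even part of $S'$ & $8+4\sqrt2$ & \cite{LMP} & \S\ref{sec:quadratic}, type IV\\
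\midrule
$\mathrm{PSU}(2)_7$ & $\delta_7$ & \cite{Wenzl} & \S\ref{sec:cubic}\\
\midrule
$\mathrm{Ad}(E_8)$ & $\delta_E$ & \cite{IzumiE8} & \S\ref{sec:quartic}\\
\bottomrule
\end{tabular}
\medskip
\caption{The fifteen rings, each named by the model chosen in
\cite{DPP}. The group $D_5$ is dihedral of order $10$. The number
$\delta_7$ is the largest root of $x^3-27x^2+162x-243$, and $\delta_E$
is the largest root of $x^4-45x^3+375x^2-1125x+1125$. The model coming
from $S'$ has a dual pair of simple objects, while $\mathrm{PSU}(2)_6$
has none.}
\label{tab:models}
\end{table}

Ranks two and three are due to Ostrik \cite{OstrikRank2,OstrikRank3},
the latter for pivotal categories. In rank four, Larson \cite{Larson}
treated pseudo-unitary categories with a dual pair, and Edie-Michell,
Izumi and Penneys \cite{EIP} treated $\Z/2\Z$-quadratic unitary
categories. The proof in \cite{DPP} relies on
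\cite{OstrikRank2,Larson,EIP}. It bounds the Frobenius--Perron dimension
by $3600$, lists by computer the $8977$ fusion rings below that bound,
and excludes $8962$ of them, using among other tests a special argument
on sums of roots of unity. None of these steps is needed here.

Our main tool is an inequality of Schopieray \cite{Schopieray}, which
bounds character sums of the conjugates of $1/\dim(\cC)$ in terms of
conductors. He applied it to categories of small global dimension, and
Schopieray, Wang and Yu \cite{SWY} applied it to near-group categories;
our treatment of type I in Section~\ref{sec:quadratic} is a case of
their bound. The inequality holds in every rank, and we include a short
proof. Three arguments are adapted from \cite{DPP} and are also proved
in full: the passage from pivotal to spherical structures, the second
indicator estimate, and the involution test, which we need for a single
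ring. What is new is the deduction of the whole classification from
these tools.

Section~\ref{sec:characters} recalls the arithmetic of characters, and
Section~\ref{sec:central} proves the two inequalities.
Section~\ref{sec:classification} first settles the case of a rational
Frobenius--Perron dimension. It then argues according to the degree,
two, three or four, of the field generated by the Frobenius--Perron
dimensions of the simple objects. As in \cite{DPP}, the existence of the
fifteen models is taken from the literature.

\section{Characters and pivotal structures}\label{sec:characters}

Throughout, $\cC$ is a fusion category of rank four over $\C$ and
$R=K_0(\cC)$. The letters $X,Y,Z$ denote basis elements of $R$. We put
$d_X=\FPdim(X)$ and $D=\FPdim(\cC)=\sum_Xd_X^2$. For $x\in R$, the
coefficient of $X$ in $x$ is $[x:X]$, and $\tau(x)=[x:1]$.

The algebra $R\otimes\C$ is semisimple of dimension four and has a
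one-dimensional representation, so it is commutative. Let
$\chi_0=\FPdim,\chi_1,\chi_2,\chi_3$ be its characters. They satisfy
$\chi_j(X^*)=\overline{\chi_j(X)}$ and $|\chi_j(X)|\le d_X$. We often
write a character as the vector of its values on the basis, starting
with $1$. The \emph{formal codegrees} are the algebraic integers
$f_j=\sum_X\chi_j(X)\chi_j(X^*)$, and the orthogonality relations are
\begin{equation}\label{eq:orth}
 \sum_X\chi_j(X)\overline{\chi_k(X)}=\delta_{jk}f_j,\qquad
 \tau(x)=\sum_j\frac{\chi_j(x)}{f_j}.
\end{equation}
Hence $f_j\le f_0=D$, and
\begin{equation}\label{eq:sumprod}
 \sum_j\frac1{f_j}=1,\qquad \prod_jf_j=|\disc R|,
\end{equation}
because $\disc R$ is the square of the determinant of the character
table. The Galois group of $\Q$ permutes the characters, and permutes
their codegrees accordingly. We write $\sigma j$ for the index of
$\sigma\chi_j$.

There are two ways to recover the fusion rules. First, the character
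table determines them, since $[XY:Z]=\tau(XYZ^*)$. Second, if all
characters are real, then the basis is self-dual and equals
\begin{equation}\label{eq:basis}
 \{x\in R:\ \tau(x^2)=1,\ \chi_0(x)>0\}.
\end{equation}

We use the following published facts.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:integer} If $D\in\Z$, then $\cC$ has a spherical structure
whose dimension character is $\chi_0$
\cite[Propositions~8.23 and~8.24]{ENO}.
\item\label{P:dnumber} The quotient of two Galois conjugate formal
codegrees is an algebraic unit \cite[Theorem~1.2]{OstrikCodegrees}.
\item\label{P:divide} Let $\cC$ be spherical with dimension character
$c$, so that $\dim(\cC)$ is the codegree of $c$. Every $f_j$ divides
$\dim(\cC)$ and lies in the field generated by the values of $c$
\cite[Corollaries~2.14 and~2.15]{OstrikRank3}.
\item\label{P:slope} If $c$ is the dimension character of a pivotal
structure and $\lambda(X)=c(X)/c(X^*)$, then $[XY:Z]>0$ implies
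$\lambda(Z)=\lambda(X)\lambda(Y)$ \cite[Section~4C]{BV}. The structure
is spherical when $\lambda=1$.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
If $\cC$ is pivotal, then $R$ has a spherical categorification whose
dimension character $c$ satisfies one of the following:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $c=\chi_0$;
\item $D\notin\Q$, and the characters form two Galois orbits of size
two, each with field of values the real quadratic field $\Q(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $D\in\Z$, use \ref{P:integer}. So let $D$ be irrational. We first
show, following \cite[Section~2]{DPP}, that the pivotal structure is
spherical. Otherwise the basis is $1,Y,X,X^*$ with $\lambda(X)\ne1$, and
\ref{P:slope} gives $XX^*=1+bY$. If $\lambda(X)=-1$, then $X^2=\ell Y$.
Thus $(\ell-b)d_Y=1$, so $d_Y=1$ and $d_X^2=\ell$. If
$\lambda(X)\neq-1$, then $X^2=\ell X^*$ and $XY=bX$, so $d_X$ and $d_Y$
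are integers. Both cases give $D\in\Z$, a contradiction.

If $c$ is Galois conjugate to $\chi_0$, a Galois conjugate of $\cC$
satisfies (i). If not, the fields of $c$ and $\chi_0$ both contain the
irrational number $D$, by \ref{P:divide}. Their two orbits must then
have size two, and (ii) holds.
\end{proof}

From now on $\cC$ is a categorification as in Lemma~\ref{lem:reduction},
and $K$ is the field of values of $c$. In both cases $K$ is also the
field of values of $\chi_0$. It is totally real, since $d_X=d_{X^*}$.
Note that $c=\chi_0$ whenever some character is rational or non-real.

\section{Central induction and two inequalities}\label{sec:central}

Let $F:\cZ\to\cC$ be the forgetful functor and $I$ its adjoint. The
center $\cZ$ is modular \cite{Muger}. Let $s$ be its $S$-matrix divided
by $\dim(\cC)$, let $t$ be the diagonal matrix of its twists $\theta_A$,
and let $N$ be the order of $t$. The matrix $s$ is symmetric and
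unitary. Put $\beta=\sum_XXX^*$, so that $\chi_j(\beta)=f_j$. We need
four more published facts.
\begin{enumerate}[label=(P\arabic*),start=5]
\item\label{P:induction} One has $FI(X)=\beta X$ in $R$. Moreover
$I(1)=A_0\oplus A_1\oplus A_2\oplus A_3$, with distinct simple summands
of twist $1$, and
\[
 \dim A_j=\dim(\cC)/f_j,\qquad s_{A_j,A}=\chi_j(F(A))/f_j
\]
for all simple $A\in\cZ$. The summand attached to $c$ is the unit
\cite[Proposition~2.4, Theorems~2.5 and~2.13]{OstrikRank3}.
\item\label{P:indicator} For simple $X\ne1$, the sum
$\sum_A[F(A):X]\dim(A)\theta_A^n$ equals $0$ if $n=1$, and equals
$\dim(\cC)\nu_2(X)$ if $n=2$. Here $\nu_2(X)=\pm1$ if $X=X^*$, and
$\nu_2(X)=0$ otherwise \cite[Theorem~4.1]{NS1}.
\item\label{P:congruence} The assignment
$\fs=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\mapsto s$,
$\ft=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\mapsto t$
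defines a representation of $\SL(\Z/N)$ with entries in $\Q(\zeta_N)$
\cite[Theorems~6.7 and~7.1]{NS2}. It sends
$\mathfrak h_a=\mathrm{diag}(a,a^{-1})$ to $\sigma_a(s)s^{-1}$, where
$\sigma_a(\zeta_N)=\zeta_N^a$ \cite[Theorem~II(iv)]{DLN}.
\item\label{P:dimdivides} The dimension of a simple object of $\cZ$
divides $\dim(\cC)$ \cite[Proposition~8.14.6]{EGNO}.
\end{enumerate}
By \ref{P:induction}, an automorphism $\sigma$ sends the row of $s$
indexed by $A_j$ to the row indexed by $A_{\sigma j}$. The rows are
distinct, so $K\subseteq\Q(\zeta_N)$ and $\Gamma=\Gal(K/\Q)$ is abelian.
Writing $s_{jk}=s_{A_j,A_k}$ and using symmetry, we get
\begin{equation}\label{eq:galois}
 s_{\sigma j,k}=\sigma(s_{jk})=s_{j,\sigma k}.
\end{equation}

\subsection{The conductor inequality}

The results of this subsection are due to Schopieray
\cite[Sections~3--6]{Schopieray}. We replace his computation on cells by
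a single Gauss sum, and we keep the contributions of all four summands
of $I(1)$.

\begin{lemma}\label{lem:gauss}
Let $\psi$ be a Dirichlet character modulo $N$ of conductor $q>1$. Let
$u,v$ be $\ft$-fixed vectors in a unitary representation of $\SL(\Z/N)$,
with $\mathfrak h_av=\psi(a)v$ for all units $a$. Then
$|\langle\fs v,u\rangle|\le q^{-1/2}\|u\|\,\|v\|$.
\end{lemma}
\begin{proof}
Write $N=N_1N_2$, where $N_1$ has the same prime divisors as $q$ and
$N_2$ is prime to $q$. Then $\SL(\Z/N)=\SL(\Z/N_1)\times\SL(\Z/N_2)$ and
$\fs=\fs_1\fs_2$. The vectors $u$ and $\fs_2v$ satisfy the hypotheses
for the first factor. We may therefore assume $N=N_1$.

Let $\Omega\subset(\Z/N)^2$ be the set of first columns of elements of
$\SL(\Z/N)$. The stabilizer of $\binom10$ is $\langle\ft\rangle$, so the
group has order $N|\Omega|$. For $x\in\Omega$ we can thus define
$u_x=gu$ and $v_x=gv$, where $g$ is any element with first column $x$.
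Then $v_{ax}=\psi(a)v_x$. Put $\xi=\exp(2\pi i/q)$ and
\[
 \Sigma=\sum_{x,y\in\Omega}\xi^{\det(y,x)}\langle v_x,u_y\rangle .
\]
The matrix $(\xi^{\det(y,x)})$ indexed by $(\Z/q)^2$ is $q$ times a
unitary matrix. When it is indexed by $(\Z/N)^2$, each row and column is
repeated $(N/q)^2$ times, so its norm is $N^2/q$. Hence
$|\Sigma|\le(N^2/q)|\Omega|\,\|u\|\,\|v\|$.

Let $\Sigma_m$ be the sum of $\langle v_x,u_y\rangle$ over the pairs
with $\det(y,x)=m$. Then $\Sigma_{am}=\psi(a)\Sigma_m$ for units $a$.
If $m$ is not a unit, then $\sum_a\psi(a)\xi^{am}=0$, because $\psi$ has
conductor $q$ and $m$ is not prime to $q$. So only units $m$ contribute,
and
\[
 \Sigma=\Sigma_1\sum_{a\in(\Z/N)^\times}\psi(a)\xi^a,\qquad
 |\Sigma|=|\Sigma_1|\,\frac Nq\sqrt q .
\]
A pair with $\det(y,x)=1$ consists of the two columns of a group element
$g$, and then $u_y=gu$ and $v_x=g\fs v$. Thus
$\Sigma_1=N|\Omega|\langle\fs v,u\rangle$, and the bound follows.
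\end{proof}

\begin{proposition}\label{prop:conductor}
For a nontrivial character $\psi$ of $\Gamma$ of conductor $q$,
\begin{equation}\label{eq:conductor}
 \sum_{j=0}^3\Bigl|\sum_{\gamma\in\Gamma}\frac{\psi(\gamma)}{\gamma(f_j)}\Bigr|^2
 \le\frac{|\Gamma|}q .
\end{equation}
In particular $h_\psi:=\sum_\gamma\psi(\gamma)/\gamma(D)$ satisfies
$|h_\psi|^2\le1/q$.
\end{proposition}
\begin{proof}
Let $\mathbf e_j$ be the basis vector indexed by $A_j$; it is fixed by
$t$. Since $\mathfrak h_a\fs=\fs\mathfrak h_a^{-1}$,
\ref{P:congruence} gives
$s\,\mathfrak h_a^{-1}\mathbf e_j=\sigma_a(s)\mathbf e_j
=s\,\mathbf e_{\sigma_aj}$. Thus $\mathfrak h_a^{-1}$ permutes the
$\mathbf e_j$ as $\sigma_a$ does. Let $c=\chi_l$ and
$v=\sum_\gamma\psi(\gamma)\mathbf e_{\gamma l}$. Then
$\|v\|^2=|\Gamma|$ and $\mathfrak h_av=\psi(\sigma_a)v$.

Let $u$ be the orthogonal projection of $sv$ onto the span of the
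$\mathbf e_j$. By \eqref{eq:galois} and $s_{jl}=1/f_j$, the left side of
\eqref{eq:conductor} is $\|u\|^2$. Lemma~\ref{lem:gauss} gives
$\|u\|^2=\langle sv,u\rangle\le q^{-1/2}\|u\|\,\|v\|$, which proves
\eqref{eq:conductor}. Each of the $|\Gamma|$ conjugates of $\chi_0$
contributes $|h_\psi|^2$ to the left side.
\end{proof}

\subsection{The indicator inequality}

Suppose $c=\chi_0$, and put $m_X(A)=[F(A):X]\dim A\geq0$. For $X\ne1$,
\ref{P:induction} and \ref{P:indicator} give
\begin{equation}\label{eq:moments}
 \sum_Am_X(A)=Dd_X,\qquad \sum_Am_X(A)\theta_A=0,\qquad
 \sum_Am_X(A)\theta_A^2=D\nu_2(X).
\end{equation}
Set $W_X=\sum_jm_X(A_j)$ and $w=\sum_jf_j^{-2}$. The first estimate
below comes from \cite{OstrikRank3}, and the second from
\cite[Section~3]{DPP}.

\begin{lemma}\label{lem:indicator}
Suppose $c=\chi_0$. For $X\ne1$ one has $2W_X\le Dd_X$ and
$9W_X\le D(3d_X+2\nu_2(X))$. Moreover
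\begin{gather}
 \sum_{X\ne1}d_XW_X=D(Dw-1),\label{eq:sumW}\\
 3w-1\le\frac2D+\frac2{\sqrt{3D}}.\label{eq:indicator}
\end{gather}
\end{lemma}
\begin{proof}
Sum the nonnegative numbers $m_X(A)(1+\operatorname{Re}\theta_A)$ over
$A$ using \eqref{eq:moments}, and discard all terms except those of the
$A_j$. This gives the first estimate. The same argument with
$m_X(A)|1+\theta_A+\theta_A^2|^2$ gives the second. Since
$[F(A_j):1]=1$, the left side of \eqref{eq:sumW} is
$\sum_j\dim A_j(\dim A_j-1)=D^2w-D$. Therefore
$9(Dw-1)\le3(D-1)+2\sum_{X\ne1}d_X$, and
$\sum_{X\neq1}d_X\le\sqrt{3D}$ yields \eqref{eq:indicator}.
\end{proof}

\section{The classification}\label{sec:classification}

\subsection{Codegree two and rational dimension}\label{sec:rational}

\begin{lemma}\label{lem:two}
If $2$ is a formal codegree, then $R\cong K_0(\Rep(D_5))$.
\end{lemma}
\begin{proof}
Say $f_3=2$. By \eqref{eq:sumprod} no other codegree equals $2$, so
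$\chi_3$ is integer-valued and $c=\chi_0$. Orthogonality with $\chi_0$
forces $\chi_3=(1,-1,0,0)$ in a basis $(1,g,Y,Z)$ with $d_g=1$. Then
$g=g^*$ and $g^2=1$. From $\tau(g)=0$ and \eqref{eq:orth} we get
$\chi_j(g)=1$ for $j\le2$. So multiplication by $g$ has trace $2$ and
fixes $Y$ and $Z$. Thus $YY^*$ and $ZZ^*$ contain $g$ once, and
$[\beta:g]=2$.

The numbers $n_j=[F(A_j):g]$ therefore have sum $2$, and $n_0=0$. Also
$\sum_A[F(A):g]^2=[\beta g:g]=4$. By Lemma~\ref{lem:indicator},
$W_g\le D/2$. This excludes $n_j=2$, which would give $I(g)=2A_j$ and
$W_g=D$. As $\dim A_3=D/2$, it also excludes $n_3=1$. Hence $n_1=n_2=1$
and $n_3=0$. The rational numbers $s_{3j}=(1-n_j)/2$ are constant on
Galois orbits, by \eqref{eq:galois}. So $\chi_0$ is not conjugate to
$\chi_1$ or $\chi_2$, and it is integer-valued.

By \ref{P:divide}, the $f_j$ are integers dividing $D$. The equation
$1/f_1+1/f_2+1/D=1/2$, with $3\le f_1\le f_2\le D$ and $D$ even, gives
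\[
 D\in\{6,8,10,12,18,20,24,42\}.
\]
On the other hand $D=2+d_Y^2+d_Z^2$, say with $2\le d_Y\le d_Z$. This
leaves $(d_Y,d_Z)=(2,2)$, $(3,3)$ or $(2,6)$. The second pair is
impossible, as $YY^*-1-g$ would have dimension $7$.

For $(2,2)$, the element $YY^*-1-g$ is a self-dual basis element, so $Y$
and $Z$ are self-dual. If $Y^2=1+g+Y$, then $YZ=2Z$, and $Z^2$ contains
$1+g+2Y$, which is too large. Hence $Y^2=1+g+Z$, and likewise
$Z^2=1+g+Y$. Then $YZ=Y+Z$, and we have the ring of $\Rep(D_5)$.

For $(2,6)$ we use the involution test of \cite[Section~3]{DPP}. The
dimensions force $Y^2=1+g+Y$, $YZ=2Z$ and $Z^2=1+g+2Y+5Z$. So
$\beta=4+2g+3Y+5Z$. The objects $A_1,A_2,A_3$ have dimensions $14,6,21$,
and $\sum_jF(A_j)=\beta$ gives
\[
 F(A_2)=1+g+2Y,\qquad F(A_3)=1+Y+3Z,\qquad F(A_1)=1+g+2Z.
\]
Now $I(g)=A_1\oplus A_2\oplus B\oplus B'$ with $B,B'$ simple. Their
dimensions have sum $22$ and divide $42$ by \ref{P:dimdivides}, so we
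may take them to be $21$ and $1$. The equation
$20+21\theta_B+\theta_{B'}=0$ from \eqref{eq:moments} forces
$\theta_B=-1$. From $FI(g)=\beta g$ we get $[F(B):Z]=3$. By
\eqref{eq:moments},
\[
 \sum_Am_Z(A)(1+\operatorname{Re}\theta_A^2)=42(6+\nu_2(Z))\le294.
\]
But $A_1$, $A_3$ and $B$ already contribute $2(28+63+63)=308$.
\end{proof}

In the rest of the paper we assume that no formal codegree equals $2$.

\begin{proposition}\label{prop:rational}
If $D\in\Q$, then $R$ is the Grothendieck ring of
$\mathrm{Vec}_{C_2\times C_2}$, of $\mathrm{Vec}_{C_4}$, of a
Tambara--Yamagami category for $C_3$, or of $\Rep(A_4)$.
\end{proposition}
\begin{proof}
Here $c=\chi_0$. The conjugates of $d_X$ are real and at most $d_X$ in
absolute value. Applying $\Gamma$ to $D=\sum_Xd_X^2=\sum_j\dim A_j$
therefore shows that every $d_X^2$ and every $\dim A_j$ is an integer.
So the $f_j$ are integers, at least $3$, that divide $D$. By
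\eqref{eq:sumprod} they are $(4,4,4,4)$, $(6,6,3,3)$ or $(12,4,3,3)$.

If $D=4$, the category is pointed. If $D=12$, this codegree occurs once,
so $\chi_0$ is integer-valued and the dimensions are $1,1,1,3$. If
$D=6$, they are $1,1,1,\sqrt3$ or $1,1,\sqrt2,\sqrt2$. In the last case,
call the basis $1,g,Y,Z$. Then $YZ^*=2g$, whereas $[YZ^*:g]=[gZ:Y]\le1$.
So in both nonpointed cases the invertible objects form $C_3$ and fix
the fourth basis element, whose dimension determines its square.
\end{proof}

From now on $D$ is irrational, so $K$ has degree two, three or four.

\subsection{Quadratic fields}\label{sec:quadratic}

Let $K=\Q(D)$ be quadratic of discriminant $q$. Denote conjugation by a
prime, and put $\phi=(1+\sqrt5)/2$. Take $\chi_1=\chi_0'$. We first
identify two rings from their dimensions.

\begin{lemma}\label{lem:golden}
If $D=5+\sqrt5$, then $R\cong K_0(\Fib\boxtimes\mathrm{Vec}_{C_2})$. If
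$D=5\phi^2$, then $R\cong K_0(\Fib\boxtimes\Fib)$.
\end{lemma}
\begin{proof}
A nonunit basis element has dimension $d\in\Z[\phi]$ with
$d\geq\max(1,|d'|)$. If $D=5+\sqrt5$, then $d^2\le D-3<5$, so
$d\in\{1,\phi,2\}$. If $D=5\phi^2$, then $D'<2$ gives $|d'|<1$, and
$d<4$ gives $d\in\{\phi,\phi^2\}$. Comparing with $D$, we find
$d_X=d_Y=\phi$, with $d_Z=1$ in the first case and $d_Z=\phi^2$ in the
second. The self-dual element $XX^*-1$ is $X$ or $Y$, so the basis is
self-dual.

If $d_Z=1$, then $ZX=Y$, because $X^2$ does not contain $Z$. So
$X^2=Y^2$, and after relabelling $X^2=1+X$. If $d_Z=\phi^2$, then
$X^2=1+Y$ is impossible, since $XY-X$ would have dimension $1$. Hence
$X^2=1+X$ and $Y^2=1+Y$, which force $XY=Z$.
\end{proof}

To a conjugate pair $H>H'$ of irrational codegrees we attach the numbers
\[
 m=\Bigl(\frac1H+\frac1{H'}\Bigr)^{-1}\in\Q_{>1},\qquad
 T=\frac H{H'}+\frac{H'}H .
\]
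By \ref{P:dnumber}, $T$ is an integer, at least $3$, and
$K=\Q(\sqrt{T^2-4})$. One has
\begin{equation}\label{eq:pair}
 H=m\Bigl(1+\frac H{H'}\Bigr),\qquad HH'=m^2(T+2)\in\Z,\qquad
 \Bigl(\frac1{H'}-\frac1H\Bigr)^2=\frac1{m^2}\,\frac{T-2}{T+2}.
\end{equation}
Thus $T=3$ implies $m\in\Z$, and $T=7$ implies $3m\in\Z$. The field has
$q=5$ exactly for $T=3,7,18,47,\dots$, where
$H/H'=\phi^2,\phi^4,\phi^6,\dots$.

\begin{proposition}\label{prop:quadratic}
If $K$ is quadratic and $D\notin\Q$, then $R$ is one of the eight rings
in the second block of Table~\ref{tab:models}.
\end{proposition}
\begin{proof}
By \ref{P:divide}, the codegrees $f_2,f_3$ are either conjugate
irrational elements of $K$ or rational integers.

\smallskip\noindent\emph{Two irrational pairs.}
Let $(m_1,T_1)$ and $(m_2,T_2)$ belong to the two pairs, with
$T_1\le T_2$, and put $\kappa_i=(T_i-2)/(T_i+2)$. Then
$1/m_1+1/m_2=1$, and \eqref{eq:conductor} reads
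\[
 \frac{\kappa_1}{m_1^2}+\frac{\kappa_2}{m_2^2}\le\frac1q .
\]
The Cauchy--Schwarz inequality gives
$q\le\kappa_1^{-1}+\kappa_2^{-1}=2+4/(T_1-2)+4/(T_2-2)$. If $T_1\geq4$,
then $q\le6$. So $q=5$ and $T_1\geq7$, which gives $q<4$. Hence $T_1=3$,
$q=5$, and $m_1\geq2$ is an integer. The displayed inequality becomes
$5\kappa_2\le(m_1+1)/(m_1-1)$.

If $T_2\ge7$, this forces $T_2=7$ and $m_1=m_2=2$. The two pairs then
have norms $20$ and $36$, whereas by \ref{P:divide} one norm divides the
other. So $T_2=3$, the number $m_2$ is also an integer, and
$m_1=m_2=2$. Thus $D=5+\sqrt5$, and Lemma~\ref{lem:golden} applies.

\smallskip
For the rest of the proof, $3\le f_2\le f_3$ are integers and $(m,T)$
belongs to $D,D'$. Proposition~\ref{prop:conductor} and \eqref{eq:pair}
give
\begin{equation}\label{eq:quad}
 (q-m^2)(T-2)\le4m^2 .
\end{equation}

\smallskip\noindent\emph{The case $m<2$.}
Here $(q-4)(T-2)<16$. If $q\geq8$, then $T$ is $4$ or $5$, so $q$ is
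$12$ or $21$, and the inequality fails. Hence $q=5$ and $T\in\{3,7\}$.
As $m\notin\Z$, we have $T=7$ and $3m\in\Z$, and \eqref{eq:quad} gives
$m=5/3$. So $D=5\phi^2$, and Lemma~\ref{lem:golden} applies.

\smallskip
If $m\geq2$, then $1/f_2+1/f_3\ge1/2$. So either $f_2=3<f_3\le6$, or
$f_2=f_3\in\{3,4\}$.

\smallskip\noindent\emph{The case $f_2=3<f_3\le6$.}
Both characters are integer-valued, so $c=\chi_0$. Orthogonality with
$\chi_0$ gives $\chi_2=(1,1,-1,0)$ after reordering the basis. Then
$\chi_3=(1,k,k+1,l)$ with $k,l\in\Z$, and
$f_3=2+2k(k+1)+l^2\equiv2,3\pmod4$. So $f_3=6$ and $m=2$. Since $6$
divides $D$, we get $9\mid T+2$ from \eqref{eq:pair}, and
\eqref{eq:quad} leaves only $T=7$. (For $T=16$ one has $q=28$.) Then
$q=5$ divides $\disc R=36\cdot18$, which is false.

\smallskip\noindent\emph{The case $f_2=f_3=f\in\{3,4\}$.}
We determine $\chi_2$ and $\chi_3$ from orthogonality. They cannot be
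conjugate over a real quadratic field of discriminant $q_1$. Indeed,
$\chi_2-\chi_3$ would be $\sqrt{q_1}$ times a nonzero integer vector
orthogonal to $\chi_0$. That vector has at least two nonzero entries, so
$2f=\|\chi_2-\chi_3\|^2\geq2q_1\geq10$. Hence $\chi_2,\chi_3$ are
rational or non-real, and $c=\chi_0$.

If they are non-real, then $\chi_2=(1,y,\alpha,\bar\alpha)$ in a basis
$(1,Y,X,X^*)$, with $y\in\Z$ and $\alpha$ an imaginary quadratic
integer. From $f=1+y^2+2|\alpha|^2$ we get $|\alpha|=1$ and $y^2=f-3$.
Orthogonality with $\chi_3=\bar\chi_2$ gives
$(\alpha+\bar\alpha)^2=1-y^2$, and orthogonality with $\chi_0$ fixes the
signs. This yields types I and IV below, with $\omega=\exp(2\pi i/3)$.

If they are rational and $f=3$, each has the values $1,-1,0$ on the
nonunit basis elements, and their orthogonality gives type II. If they
are rational and $f=4$, they are vectors of signs differing in exactly
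two places, each with one or two minus signs. One minus sign each would
give both $d_Z=1+d_X+d_Y$ and $d_Y=1+d_X+d_Z$. So each has two, which is
type III. In a suitable order of the basis:
\[
\begin{array}{cccccc}
\toprule
\text{type}&\chi_2&\chi_3&\chi_0&\delta\delta'&m\\
\midrule
\text{I}&(1,\omega,\bar\omega,0)&(1,\bar\omega,\omega,0)&(1,1,1,\delta)&-3&3\\
\text{II}&(1,1,-1,0)&(1,0,1,-1)&(1,\delta-1,\delta,\delta+1)&-1&3\\
\text{III}&(1,-1,1,-1)&(1,-1,-1,1)&(1,1,\delta,\delta)&-1&2\\
\text{IV}&(1,-1,i,-i)&(1,-1,-i,i)&(1,1,\delta,\delta)&-1&2\\
\bottomrule
\end{array}
\]
The shape of $\chi_0$ comes from orthogonality with $\chi_2,\chi_3$, and
the value of $\delta\delta'$ from orthogonality with $\chi_1$. In every
type $D/D'=-\delta/\delta'$. So $a=\delta+\delta'$ is a positive
integer, and $T-2=a^2/|\delta\delta'|$. The type and $a$ determine the
character table, hence $R$.

In type I, $T\in\Z$ gives $3\mid a$. Then $a^2+12\equiv3\pmod9$, so
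$3\mid q$ and $q\geq12$. Inequality \eqref{eq:quad} gives $a^2/3\le12$.
Thus $a\in\{3,6\}$.

In type II, the product of the three nonunit basis elements contains $1$
with multiplicity
\[
 \Tr_{K/\Q}\frac{\delta^3-\delta}{D}
 =\frac a3\,\Tr_{K/\Q}\frac{\delta^2}{1+\delta^2}=\frac a3 .
\]
So $3\mid a$ and $a^2+4\equiv1\pmod3$. Hence $q\equiv1\pmod3$ and
$q\geq13$. Inequality \eqref{eq:quad} gives $a=3$.

In types III and IV, the codegree $4$ divides $D$, so $16$ divides
$DD'=4(a^2+4)$ and $a$ is even. Inequality \eqref{eq:quad} gives
$a\in\{2,4\}$. It remains to exclude type IV with $a=4$, where
$D=20+8\sqrt5$ and $w=7/20$. The invertible basis element $Y\ne1$ has
$[\beta:Y]=\sum_j\chi_j(Y)=0$, so $W_Y=0$. For the dual pair,
Lemma~\ref{lem:indicator} gives $3W_X\le D\delta$. Then \eqref{eq:sumW}
gives $3(Dw-1)\le2\delta^2=D-2$, that is, $D\le20$. This is false.

We are left with the two rings of Lemma~\ref{lem:golden} and with
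$2+1+2+1$ rings of types I--IV.
\end{proof}

\subsection{Cubic fields}\label{sec:cubic}

\begin{proposition}\label{prop:cubic}
There is at most one ring $R$ with $[K:\Q]=3$. It has $D=\delta_7$.
\end{proposition}
\begin{proof}
The field $K=\Q(D)$ is cyclic. Its conductor $q$ is odd and at least
$7$, and $\disc K=q^2$. Let $\chi_0,\chi_1,\chi_2$ be the conjugates of
$c=\chi_0$. Then $\chi_3$ is integer-valued, with codegree $f\geq3$. By
\eqref{eq:sumprod}, the algebraic integer $u=D/f=\dim A_3$ has minimal
polynomial
\[
 P(x)=x^3-ax^2+(f-1)nx-n,\qquad a,n\in\Z_{>0}.
\]
Let $\iota$ be the index of $R$ in $\mathcal O_K\times\Z$. By
\eqref{eq:sumprod} we have $f^4n=\iota^2q^2$. So $n=r^2$ with
$r\in\Z_{>0}$, and $f^2r=\iota q$.

\smallskip\noindent\emph{Two congruences.}
By \eqref{eq:galois}, $s_{3j}=1/f$ for $j\le2$. Hence \eqref{eq:orth}
and \ref{P:induction} give
\[
 \tau\bigl(F(A_1)F(A_2)\bigr)=\sum_jf_js_{j1}s_{j2}
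 =\Tr_{K/\Q}\frac{u^2}{fn}+\frac1f=\frac{a^2/r^2+3}f-2 .
\]
This is an integer, so $a=rb$ for an integer $b>0$ with $f\mid b^2+3$.
Next, $\chi_j(F(A_3))=f_j/f$ is a root of $P$ for $j\le2$, and
$\tau(F(A_3))=1$ gives $\chi_3(F(A_3))=f-3$. Therefore
$\tau(P(F(A_3)))=P(f-3)/f$. We have shown that
\begin{equation}\label{eq:congruences}
 f\mid b^2+3,\qquad f\mid P(f-3).
\end{equation}

\smallskip\noindent\emph{Estimates.}
Let $\psi$ be a nontrivial character of $\Gamma$, and put $h=|h_\psi|$.
The coefficients of $P$ and Proposition~\ref{prop:conductor} give
\begin{equation}\label{eq:cubic}
 h^2=\frac{(f-1)^2-3b/r}{f^2}\le\frac17,\qquad
 w=\frac{1+(f-1)^2-2b/r}{f^2},\qquad D\ge\frac{frb}3 .
\end{equation}
Since $K$ is cyclic, the integer
\[
 \Delta=r^{-4}\disc P=(f-1)^2r^2b^2-4(f-1)^3r^2-4rb^3+18(f-1)rb-27
\]
is a positive square.

\smallskip\noindent\emph{The case $f\geq5$.}
The first congruence excludes $f=5$. Let $f\geq6$ and
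$e=1-1/f\geq5/6$. The reciprocals of $f_0,f_1,f_2$ are the numbers
$(e+2\operatorname{Re}(\omega^kh_\psi))/3$, $k=0,1,2$. So
\[
 \frac{27}{f^3r^2}=e^3-3eh^2+2\operatorname{Re}(h_\psi^3)
 \geq\frac{125}{216}-\frac5{14}-\frac2{7\sqrt7}>\frac19 .
\]
Thus $f=6$ and $r=1$. But then $P(3)=41-9b$ is not divisible by $6$.

\smallskip\noindent\emph{The case $f=4$.}
Here $4$ divides $P(1)=1-rb+2r^2$, so $r$ is odd. Hence $k=9r-4b$ is
nonzero. Also $q$ divides $r$, so $r\geq7$. We have
$\Delta=r\bigl(k(b^2-12)+6b\bigr)-27$. If $k<0$, then $b>15$ and
$\Delta<0$. So $k\geq1$. Now \eqref{eq:cubic} gives $r\geq21k$, then
$b\geq47r/21$ and $D>2.9\,r^2$. Therefore
\[
 3w-1=\frac{r+3k}{32r}\geq\frac{0.75}r,\qquad
 \frac2D+\frac2{\sqrt{3D}}<\frac{2}{2.9\,r^2}+\frac2{2.9\,r}<\frac{0.73}r ,
\]
contrary to \eqref{eq:indicator}.

\smallskip\noindent\emph{The case $f=3$.}
By \eqref{eq:congruences}, both $b$ and $r$ are multiples of $3$. We
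have $\Delta=4rb^2(r-b)-32r^2+36rb-27$, which is negative if
$b\geq r+3$. Suppose $b\le r-3$, so that $r\geq6$. Then
\eqref{eq:cubic} gives $b\geq19r/21$ and $D>3r^2/4$. Therefore
\[
 3w-1=\frac{2(r-b)}{3r}\geq\frac2r,\qquad
 \frac2D+\frac2{\sqrt{3D}}<\frac8{3r^2}+\frac4{3r}<\frac2r ,
\]
again contrary to \eqref{eq:indicator}. So $b=r$, and $4r^2-27$ is a
square. Factoring $27$ gives $r\in\{3,7\}$, hence $r=3$.

\smallskip
Thus $P=x^3-9x^2+18x-9$ and $D=3u=\delta_7$. From $\iota q=27$ we get
$q=9$ and $\iota=3$. The element $(0,1)\in\mathcal O_K\times\Z$ is not
in $R$, since $\tau$ would take the value $1/3$ on it. So $R$ projects
onto $\mathcal O_K$, and
$R=\{(x,l):l\equiv\pi(x)\bmod3\}$ for a ring homomorphism
$\pi:\mathcal O_K\to\mathbb F_3$. There is only one such $\pi$, because
$3$ is totally ramified in $K$. The ring $R$, the character $\chi_0$ and
the form $\tau(x,l)=\Tr_{K/\Q}(x/D)+l/3$ are now determined, and
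\eqref{eq:basis} determines the basis.
\end{proof}

\subsection{Quartic fields}\label{sec:quartic}

\begin{proposition}\label{prop:quartic}
There is at most one ring $R$ with $[K:\Q]=4$. It has $D=\delta_E$.
\end{proposition}
\begin{proof}
The character $c=\chi_0$ identifies $R$ with an order of $K$, say of
index $\iota$, and $\tau(x)=\Tr_{K/\Q}(x/D)$. Let $\psi_1,\psi_2,\psi_3$
be the nontrivial characters of $\Gamma$, with $\psi_1$ quadratic. Write
$q_k$ for their conductors and $h_k=h_{\psi_k}$. By \eqref{eq:sumprod}
and the conductor--discriminant formula,
\[
 N_{K/\Q}(D)=\iota^2q_1q_2q_3 .
\]
The two cosets of $\ker\psi_1$ split the numbers $1/f_j$ into two pairs
with sums $(1\pm h_1)/2$. Let $y_\pm$ be the products of these pairs,
and let $U_\pm/4$ be the squares of their differences. Then
\begin{equation}\label{eq:pairs}
 16y_\pm=(1\pm h_1)^2-U_\pm,\qquad U_++U_-=2|h_2|^2+2|h_3|^2 .
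\end{equation}
Multiply, discard the term $U_+U_-\geq0$, and apply
Proposition~\ref{prop:conductor}. This gives
\[
 \frac{256}{\iota^2q_1q_2q_3}=256\,y_+y_-\geq
 \Phi:=\Bigl(1-\frac1{q_1}\Bigr)^2
 -2\Bigl(1+\frac1{\sqrt{q_1}}\Bigr)^2\Bigl(\frac1{q_2}+\frac1{q_3}\Bigr).
\]
The function $\Phi$ increases with each $q_k$.

If $\Gamma$ is cyclic, then $q_2=q_3$ is the conductor of the real field
$K$, so $8$ divides the order of $(\Z/q_2)^\times$. Hence $q_2=15$ and
$q_1=5$; or $q_2\in\{16,17\}$ and $q_1\geq8$; or $q_2\geq20$. If
$\Gamma$ is not cyclic, order the three quadratic discriminants so that
$q_2<q_3<q_1$. If $q_2=5$, then $q_1=5q_3$, with $q_3=8$ or $q_3\ge12$.
If $q_2\geq8$, then $q_3\geq12$, and $q_1\geq17$ because $q_1q_2q_3$ is
a square. So $(q_1,q_2,q_3)$ is either one of the first two triples
below, or termwise at least one of the last four:
\[
\begin{array}{c|cc|cccc}
(q_1,q_2,q_3)&(5,15,15)&(40,5,8)&(8,16,16)&(5,20,20)&(60,5,12)&(17,8,12)\\
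\hline
\Phi>&0.08&0.07&0.30&0.22&0.24&0.24\\
q_1q_2q_3\Phi>&90&112&614&440&864&391
\end{array}
\]
Since $\iota^2q_1q_2q_3\Phi\le256$, we conclude that $R=\mathcal O_K$,
where $K$ is $\Q(\zeta_{15})^+$ or $\Q(\sqrt2,\sqrt5)$. The norm of $D$
is $1125$ or $1600$, respectively.

For a quadratic character $\psi$ of conductor $q$, the element
$(q+\sqrt q)/2$ lies in $R$. Applying $\tau$ shows that
$\sqrt q\,h_\psi$ is an integer of the same parity as $q$. It has
absolute value at most $1$. So $h_\psi=\pm1/\sqrt5$ for $q=5$, and
$h_\psi=0$ for $q=8,40$. If the character of conductor $5$ is the only
nontrivial one with $h_\psi\ne0$, then the numbers $1/f_j$ are
$(1\pm1/\sqrt5)/4$, each twice, and $D$ has norm $400$. This is
impossible. Hence $K=\Q(\zeta_{15})^+$ and $h_2\ne0$.

Put $\eta=\zeta_{15}+\zeta_{15}^{-1}$. The Gauss sum
$G=\sum_\gamma\overline{\psi_2(\gamma)}\gamma(\eta)$ has $|G|^2=15$, and
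\[
 Gh_2=\sum_{\gamma\in\Gamma}\overline{\psi_2(\gamma)}\,
 \tau(\gamma(\eta))\in\Z[i].
\]
As $0<|Gh_2|\le1$, we get $|h_2|^2=|h_3|^2=1/15$. Exchanging the two
pairs if necessary, take their sums to be $(1\pm1/\sqrt5)/2$. Then
\eqref{eq:pairs} gives $y_++y_-=2/15$ and $y_-<1/15$, while
$y_+y_-=1/1125$. So $y_\pm=(1\pm2/\sqrt5)/15$, and
\[
 \prod_j(x-f_j)=x^4-45x^3+375x^2-1125x+1125 .
\]
Thus $D=\delta_E$. The ring $R=\mathcal O_K\subset\mathbb R$ and the
form $\tau$ are determined, and \eqref{eq:basis} determines the basis.
\end{proof}

\subsection{Completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ have a pivotal categorification, chosen as in
Lemma~\ref{lem:reduction}. If $2$ is a formal codegree,
Lemma~\ref{lem:two} leaves one ring. Otherwise
Propositions~\ref{prop:rational}, \ref{prop:quadratic}, \ref{prop:cubic}
and~\ref{prop:quartic} leave at most four, eight, one and one. So there
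are at most fifteen possibilities for $R$.

The fifteen categories of Table~\ref{tab:models} are unitary of rank
four, by the constructions cited there, and hence pivotal. Their
Grothendieck rings are pairwise non-isomorphic. Indeed, the
Frobenius--Perron dimension separates all of them except two pairs. The
two pointed models have different groups, and only one of the two models
of dimension $8+4\sqrt2$ has a dual pair. These are therefore exactly
the fifteen possibilities.
\end{proof}

\end{document}
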